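\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vs}{V_{\mathrm{stop}}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[Adapted estimation from a single time series]{Estimation in adapted Wasserstein distance from a single time series: an ergodic theorem and its limits}
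\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study what one trajectory of a stationary time series reveals in the adapted Wasserstein distance $\AW$, assuming a first moment and no regularity of the kernels. For every ergodic series, an adapted empirical measure with slowly growing memory recovers in $\AW$ the law of the next $T$ steps given the entire past. The unconditional law of $T$ steps behaves differently: no estimator recovers it for all ergodic series, or even for all causal functions of an i.i.d.\ sequence. Strong mixing, with no rate, removes this obstruction. We prove that the adapted empirical measure of Backhoff, Bartl, Beiglb\"ock and Wiesel converges almost surely for every stationary strongly mixing sequence, and we find the exact condition on the grid size for this to hold. The main step is a strong law for histograms that holds under strong mixing at any rate.
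\end{abstract}

\maketitle

\section{Introduction}

The value of an optimal stopping, hedging or control problem depends on the conditional laws of the underlying process, and it is not continuous for the Wasserstein distance $\W$. Many such values are Lipschitz for the adapted Wasserstein distance $\AW$; see \cite{PP12,BBBE,BBP}. An $\AW$-consistent estimator of a law $\mu$ on $(\R^d)^T$ therefore estimates all of them at once.

The empirical measure is not such an estimator \cite{PP16}. Backhoff, Bartl, Beiglb\"ock and Wiesel \cite{BBBW} round the observed paths to a grid of size $\Delta_N$ and show that the resulting \emph{adapted empirical measure} $\widehat\mu^N$ is consistent for i.i.d.\ paths in a cube. Acciaio and Hou \cite{AH} allow unbounded paths, and smoothed versions are studied in \cite{Hou,LPW,Wang}. In practice the paths are cut from a single time series and are dependent. Mirmominov and Wiesel \cite{MW} take up this problem. Under an $\eta$-mixing condition they obtain moment bounds and concentration, and they prove consistency when the mixing coefficients are summable and either $\mu$ has continuous kernels or $\widehat\mu^N$ is convolved with Gaussian noise. Their method does not cover $\widehat\mu^N$ itself for general kernels. The condition is also restrictive: for a Gaussian AR(1) process all $\eta$-mixing coefficients equal one.

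For $\W$, Birkhoff's theorem gives consistency for every integrable ergodic series. This article determines what becomes of that statement for $\AW$. The answer has three parts.

The first part is an ergodic theorem. An agent who has watched a stationary series $(X_n)$ up to time $n$ faces the conditional law $\kappa_n=\Law(X_{n+1:n+T}\mid X_m,\,m\le n)$. Let $\widehat\kappa^N_n$ be the adapted empirical measure of those stretches of $X_{1:N}$ whose preceding $k_N$ values agree, after rounding, with the $k_N$ values ending at time $n$. With a fixed choice such as $k_N=1/\Delta_N=\lceil\sqrt{\log N}\rceil$, \emph{every} integrable ergodic series satisfies
\begin{equation}\label{eq:intro1}
\frac1N\sum_{n=k_N}^{N-T}\AW(\widehat\kappa^N_n,\kappa_n)\to0\ \text{ almost surely},\qquad
\AW(\widehat\kappa^N_N,\kappa_N)\to0\ \text{ in probability};
\end{equation}
see Theorem \ref{thm:ergodic}. For ergodic Markov chains no memory is needed, and $\widehat\mu^N$ itself is strongly consistent (Theorem \ref{thm:markov}).

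The second part is that the conditioning on the past cannot be dropped. No estimator of $\mu=\Law(X_{1:T})$ is $\AW$-consistent for all bounded ergodic series. It is not even possible to estimate the value of one fixed optimal stopping problem for all bounded causal functions of an i.i.d.\ sequence (Theorem \ref{thm:impossible}).

The third part is that Rosenblatt's strong mixing, the weakest of the classical conditions of $\alpha$-, $\beta$-, $\rho$-, $\phi$- and $\psi$-mixing, suffices with no rate at all. If $\Delta_N\to0$, then $\AW(\mu,\widehat\mu^N)\to0$ almost surely for every integrable stationary strongly mixing sequence \emph{if and only if}
\begin{equation}\label{eq:grid}
\limsup_{N\to\infty}\frac{\log \Delta_N^{-d(T-1)}}{\log N}<1;
\end{equation}
see Theorem \ref{thm:mixing}. The grid used in \cite{BBBW,MW} satisfies \eqref{eq:grid}, so this settles the case left open in \cite{MW}.

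These results have predecessors in nonparametric time series analysis. Ornstein \cite{Orn}, Algoet \cite{Alg} and Morvai, Yakowitz and Algoet \cite{MYA} estimate the law of the next observation given the infinite past, in the weak topology. We take from them the idea of matching rounded histories, and for $T=1$ our result \eqref{eq:intro1} is of their type. Kohler and Walk \cite{KW} construct asymptotically optimal rules for a given bounded stopping problem from ergodic data. The new feature of \eqref{eq:intro1} is the adapted distance, which gives one estimated model for all $\AW$-Lipschitz problems. On the negative side, Adams and Nobel \cite{AN} and Nobel \cite{Nob} show that densities and regression functions cannot be estimated for all ergodic series. Our proof shares their diagonal strategy. Their results do not directly apply here, since $\AW$-convergence does not require the estimated kernels to converge in $L^1(\mu)$.

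The positive results start from a deterministic inequality (Proposition \ref{prop:reduction}) which bounds $\AW$ by an ergodic average and finitely many cellwise sums of bounded centred functions. It replaces the use of Lusin's theorem in \cite{BBBW} and leaves the observations unchanged. For \eqref{eq:intro1} the cellwise sums are martingales. Under strong mixing they are controlled by Theorem \ref{thm:hist}: a histogram with at most $N^\gamma$ cells, $\gamma<1$, converges almost surely in $L^1$. The results on $L^1$-consistency under strong mixing that we know of, such as those in \cite{GHSV,Tran}, link the cell size to the mixing rate.

Theorem \ref{thm:hist} is the hardest step. Covariance bounds alone allow only a number of cells that depends on the rate, and strong mixing does not provide a coupling with independent data. We use Bradley's principle that strong mixing is $\rho$-mixing outside small sets \cite{Bra90}, in a weighted form that follows from Grothendieck's theorem; see \cite{DP} for related Hilbert space covariance bounds. We combine it with a dyadic moment recursion, as is usual under $\rho$-mixing since \cite{Ibr}. The point is that a cell which receives too many observations from the whole sample must do so at all intermediate time scales, and that an unlikely event cannot persist through $\log N$ scales.

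Sections \ref{sec:notation} and \ref{sec:setting} fix the notation and define the estimators, and Section \ref{sec:main} states the results. Section \ref{sec:reduction} contains the deterministic inequality and Section \ref{sec:ergodic} the proof of the ergodic theorem. Section \ref{sec:mixing} treats strongly mixing observations. The two counterexamples are constructed in Section \ref{sec:remaining}.

\section{Notation}\label{sec:notation}

We write $x_{i:j}=(x_i,\dots,x_j)$, which is the empty string if $i>j$. The Euclidean norm is $\|\cdot\|$, and $e_1$ is the first unit vector of $\R^d$. Intervals of indices are sets of integers. For a finite nonempty set $I$ we put $\avg_{i\in I}a_i=|I|^{-1}\sum_{i\in I}a_i$. For a Polish metric space $\mathcal S$, the space $\mathcal P_1(\mathcal S)$ of laws with a finite first moment carries the Wasserstein distance $\W$ of order one, and is again Polish.

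For $\Delta\in(0,1]$ the map $\varphi_\Delta:\R^d\to\R^d$ sends each cube $\Delta(z+[0,1)^d)$, $z\in\Z^d$, to its centre. It acts on strings entry by entry. Grid sizes $\Delta_N\in(0,1]$ are deterministic, and $\varphi^N=\varphi_{\Delta_N}$. Stationary sequences are extended to the index set $\Z$ when convenient.

\section{Setting and preliminary observations}\label{sec:setting}

\subsection{The adapted Wasserstein distance}
For $\nu\in\mathcal P_1((\R^d)^T)$ let $\nu_{x_{1:t}}$ be the conditional law of $x_{t+1}$ given $x_{1:t}$. A coupling of $\nu$ and $\nu'$ is \emph{bicausal} if, for $0\le t<T$, the conditional law of $(x_{t+1},y_{t+1})$ given $(x_{1:t},y_{1:t})$ is almost surely a coupling of $\nu_{x_{1:t}}$ and $\nu'_{y_{1:t}}$. Then
\[
\AW(\nu,\nu')=\inf_{\pi\text{ bicausal}}\int\sum_{t=1}^T\|x_t-y_t\|\,\pi(dx,dy).
\]
We use its description by nested distributions. Let $\mathcal Q_T$ be a one-point space. For $t=T-1,\dots,0$ let $\mathcal S_t=\R^d\times\mathcal Q_{t+1}$, with the sum metric, and $\mathcal Q_t=\mathcal P_1(\mathcal S_t)$. Let $q^\nu_T$ be constant, and let $q_t^\nu(x_{1:t})\in\mathcal Q_t$ be the law of $(x_{t+1},q^\nu_{t+1}(x_{1:t+1}))$ under $\nu_{x_{1:t}}(dx_{t+1})$. By \cite{PP12} or \cite[Section 3]{BBP},
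\begin{equation}\label{eq:isometry}
\AW(\nu,\nu')=\W(q_0^\nu,q_0^{\nu'}).
\end{equation}

For $T\ge2$ our lower bounds use the functional
\[
\Vs(\nu)=\int\Big(\int x_T\cdot e_1\;\nu_{x_{1:T-1}}(dx_T)\Big)^+\,\nu(dx_{1:T-1}).
\]
It is the value of the stopping problem with reward $0$ before time $T$ and reward $x_T\cdot e_1$ at time $T$. Conditioning a bicausal coupling on $(x_{1:T-1},y_{1:T-1})$ shows that
\begin{equation}\label{eq:lip}
|\Vs(\nu)-\Vs(\nu')|\le\AW(\nu,\nu').
\end{equation}

\subsection{Adapted empirical measures}
For observed paths $X^1,\dots,X^N\in(\R^d)^T$ put
\[
\mu^N=\frac1N\sum_{n=1}^N\delta_{X^n},\qquad \widehat\mu^N=\frac1N\sum_{n=1}^N\delta_{\varphi^N(X^n)}.
\]
The \emph{standard grid} of \cite{BBBW,MW} is $\Delta_N=N^{-1/(T+1)}$ for $d=1$ and $\Delta_N=N^{-1/(dT)}$ for $d\ge2$.

\begin{definition}[Adapted empirical measure with memory]\label{def:memory}
Let $X_1,\dots,X_N\in\R^d$ and $k=k_N\in\N$. For $k\le n\le N$ call $C_n=\varphi^N(X_{n-k+1:n})$ the \emph{context} at time $n$, and put
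\[
I_n=\{m\in[k,N-T]:C_m=C_n\},\qquad \widehat\kappa^N_n=\avg_{m\in I_n}\delta_{\varphi^N(X_{m+1:m+T})}.
\]
If $I_n$ is empty, we set $\widehat\kappa_n^N=\delta_0$.
\end{definition}

Each $\widehat\kappa^N_n$ is a finite scenario tree computed from $X_{1:N}$.

\subsection{Mixing conditions}
For $\sigma$-fields $\mathcal A,\mathcal B$ let $\alpha(\mathcal A,\mathcal B)$ be the supremum of $|\P(A\cap B)-\P(A)\P(B)|$ over $A\in\mathcal A$, $B\in\mathcal B$. For a sequence $Z=(Z_n)$ let
\[
\alpha_Z(s)=\sup_n\alpha\big(\sigma(Z_i:i\le n),\sigma(Z_i:i\ge n+s)\big).
\]
The sequence is \emph{strongly mixing} if $\alpha_Z(s)\to0$. We use three standard facts; see \cite{Bra05} and its references. First,
\begin{equation}\label{eq:cov}
|\Cov(f,g)|\le4\alpha(\mathcal A,\mathcal B)\|f\|_\infty\|g\|_\infty
\qquad\text{for }f\in L^\infty(\mathcal A),\ g\in L^\infty(\mathcal B).
\end{equation}
Second, a stationary strongly mixing sequence is ergodic. Third, the coefficient of countably many independent sequences, taken jointly, is at most the sum of their coefficients.

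A \emph{causal Bernoulli shift} is a sequence $X_n=F(\zeta_n,\zeta_{n-1},\dots)$ with $F$ measurable and $(\zeta_n)_{n\in\Z}$ i.i.d. It is stationary and has a trivial past tail $\sigma$-field. Hence it is mixing in the sense of ergodic theory, but it need not be strongly mixing.

\section{Main results}\label{sec:main}

\subsection{An ergodic theorem for $\AW$}\label{sec:main_ergodic}

\begin{theorem}\label{thm:ergodic}
Let $(X_n)_{n\in\Z}$ be stationary and ergodic in $\R^d$ with $\E\|X_0\|<\infty$. Let $T\ge1$ and $\kappa_n=\Law(X_{n+1:n+T}\mid X_m,\,m\le n)$. Suppose that
\[
k_N\to\infty,\qquad\Delta_N\to0,\qquad k_N\log(k_N/\Delta_N)=o(\log N).
\]
Then, as $N\to\infty$,
\begin{enumerate}
\item $\avg_{k_N\le n\le N-T}\AW(\widehat\kappa^N_n,\kappa_n)\to0$ almost surely;
\item $\AW(\widehat\kappa^N_N,\kappa_N)\to0$ in probability.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $V$ be any $\AW$-Lipschitz value functional. By (2), solving the problem on the tree $\widehat\kappa^N_N$ gives a consistent estimate of its true value $V(\kappa_N)$ at the present time. By (1) and Birkhoff's theorem, $\avg_nV(\widehat\kappa^N_n)\to\E V(\kappa_0)$ almost surely. This is the value for an agent whose filtration contains the whole past. One cannot expect almost sure convergence in (2): by a theorem of Bailey, almost sure on-line forecasting is impossible already for binary ergodic series and $T=1$; see \cite[Section I]{MYA}.
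\end{remark}

\begin{theorem}\label{thm:markov}
Let $(X_n)$ be a stationary ergodic Markov chain in $\R^d$ with $\E\|X_0\|<\infty$. Let $X^n=X_{n+1:n+T}$ and $\mu=\Law(X_{1:T})$. If $\Delta_N\to0$ and $N\Delta_N^{d(T-1)}\to\infty$, then $\AW(\mu,\widehat\mu^N)\to0$ almost surely.
\end{theorem}

Here ergodicity refers to the shift. No irreducibility, mixing or Feller property is assumed.

\subsection{The unconditional law cannot be estimated under ergodicity}

\begin{theorem}\label{thm:impossible}
Let $T\ge2$ and $d\ge1$. For any Borel maps $\widehat V_N:(\R^d)^N\to\R$ there is a bounded causal Bernoulli shift $(X_n)$ such that $\mu=\Law(X_{1:T})$ satisfies
\[
\limsup_{N\to\infty}\P\big(|\widehat V_N(X_{1:N})-\Vs(\mu)|\ge\tfrac15\big)\ge\tfrac12 .
\]
In particular, by \eqref{eq:lip}, no estimator of $\mu$ is $\AW$-consistent in probability for all bounded stationary ergodic series.
\end{theorem}

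\subsection{$\AW$-consistency of $\widehat\mu^N$ under strong mixing}\label{sec:main_mixing}

\begin{theorem}\label{thm:mixing}
Let $T\ge2$, $d\ge1$ and $\Delta_N\to0$. The following are equivalent.
\begin{enumerate}
\item[(a)] The grid satisfies \eqref{eq:grid}.
\item[(b)] $\E\,\AW(\mu,\widehat\mu^N)\to0$ for every $\mu\in\mathcal P_1((\R^d)^T)$ and every strongly mixing sequence $(X^n)$ with $X^n\sim\mu$ for all $n$.
\item[(c)] $\AW(\mu,\widehat\mu^N)\to0$ almost surely for every $\mu\in\mathcal P_1((\R^d)^T)$ and every stationary strongly mixing sequence $(X^n)$ with $X^1\sim\mu$.
\end{enumerate}
In particular, (b) and (c) hold for the standard grid.
\end{theorem}

\begin{remark}
The theorem applies to equally spaced windows, overlapping or not, of any integrable stationary strongly mixing series. The consistency results of \cite{MW} do not assume stationarity. Their condition $\sum_s\bar\eta(s)<\infty$ implies strong mixing, by the telescoping argument of \cite[Proposition 9.8]{MW}. For compactly supported $\mu$, part (b) and the concentration inequality \cite[Theorem 4.8]{MW} therefore give almost sure convergence under their assumptions too, without smoothing or continuity of the kernels. Our results are qualitative and do not replace the finite-sample bounds of \cite{MW}.
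\end{remark}

\begin{remark}
A grid with $\Delta_N^{-d(T-1)}=N/\log N$ works for all integrable ergodic Markov chains, by Theorem \ref{thm:markov}. By Theorem \ref{thm:mixing} it fails for some strongly mixing sequence.
\end{remark}

The probabilistic content of Theorem \ref{thm:mixing} is the following law of large numbers.

\begin{theorem}\label{thm:hist}
Let $(Z_n)$ be a strongly mixing sequence in a Polish space with $Z_n\sim\lambda$ for all $n$. Let $\G_N$ be finite Borel partitions with $\limsup_N\log|\G_N|/\log N<1$. Then
\[
D_N:=\sum_{G\in\G_N}\Big|\frac1N\sum_{n=1}^N\one_G(Z_n)-\lambda(G)\Big|
\]
satisfies $\E D_N\to0$. If $(Z_n)$ is stationary, then $D_N\to0$ almost surely.
\end{theorem}

\section{A deterministic bound on $\AW$}\label{sec:reduction}

Let $\Omega$ be the space of paths $\omega=(\omega_s)_{-\infty<s\le T}$ in $\R^d$, with $\F_t=\sigma(\omega_s:s\le t)$. Let $P$ be a law on $\Omega$ under which $\omega_1,\dots,\omega_T$ are integrable, and let $\kappa=\Law_P(\omega_{1:T}\mid\F_0)$.

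\begin{proposition}\label{prop:reduction}
For every $\varepsilon>0$ there are $k_0,L\in\N$, numbers $b,R\ge1$ and $\Delta_0\in(0,1]$, a Borel function $f:\Omega\to[0,\infty]$ with $\int f\,dP\le\varepsilon$, and Borel functions $\xi_{t,l}:\Omega\to[-b,b]$, $0\le t<T$, $1\le l\le L$, with the following properties.
\begin{enumerate}
\item $\xi_{t,l}$ is $\F_{t+1}$-measurable, $\E_P[\xi_{t,l}\mid\F_t]=0$, and $\xi_{t,l}=0$ unless $\omega_{1:t}\in[-R,R]^{dt}$.
\item Let $\Delta\le\Delta_0$. Let $\omega\in\Omega$, and let $(\omega^i)_{i\in I}$ be a finite nonempty family in $\Omega$ with $\varphi_\Delta(\omega^i_{1-k_0:0})=\varphi_\Delta(\omega_{1-k_0:0})$ for all $i$. Then $\nu=\avg_i\delta_{\varphi_\Delta(\omega^i_{1:T})}$ satisfies
\[
\AW(\nu,\kappa(\omega))\le\varepsilon+f(\omega)+\avg_{i\in I}f(\omega^i)+\sum_{t,l}\sum_y\Big|\avg_{i\in I}\xi_{t,l}(\omega^i)\one_{\{\varphi_\Delta(\omega^i_{1:t})=y\}}\Big|.
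\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q_T$ be the point of $\mathcal Q_T$, and define backwards
\[
U_t=(\omega_{t+1},Q_{t+1})\in\mathcal S_t,\qquad Q_t=\Law_P(U_t\mid\F_t)\in\mathcal Q_t .
\]
The mean distance from $U_t$ to the point of $\mathcal S_t$ representing the zero path is $\E_P\sum_{s>t}\|\omega_s\|<\infty$, so this is well defined. We fix adapted Borel versions. Building $\kappa$ and the $Q_t$ from the same one-step kernels of $P$ shows that $Q_0(\omega)=q_0^{\kappa(\omega)}$ for almost every $\omega$. We set $f=\infty$ on the exceptional null set. Put $\delta=\varepsilon/(10T)$. A superscript $i$ means evaluation at $\omega^i$.

\emph{Step 1: a recursion.} Let $y^i=\varphi_\Delta(\omega^i_{1:T})$ and $J_t(i)=\{j\in I:y^j_{1:t}=y^i_{1:t}\}$. For each $t$ these sets partition $I$. The nested distributions $q_t^i=q_t^\nu(y^i_{1:t})$ satisfy $q^i_t=\avg_{j\in J_t(i)}\delta_{(y^j_{t+1},q^j_{t+1})}$. Put
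\[
a_t=\avg_{i}\W(q^i_t,Q^i_t),\qquad a_T=0,\qquad r_t=\avg_i\W\Big(\avg_{j\in J_t(i)}\delta_{U^j_t},\,Q^i_t\Big).
\]
Matching $(y^j_{t+1},q^j_{t+1})$ with $U^j_t$ gives $a_t\le\sqrt d\,\Delta+a_{t+1}+r_t$. By \eqref{eq:isometry},
\begin{equation}\label{eq:recursion}
\AW(\nu,\kappa(\omega))\le T\sqrt d\,\Delta+\sum_{t<T}r_t+\avg_i\W(Q^i_0,Q_0(\omega)).
\end{equation}

\emph{Step 2: approximation.} Take a dense sequence in each $\mathcal S_t$, and let $\rho_t(s)$ be the distance from $s\in\mathcal S_t$ to its first $L$ points. By dominated convergence we can fix $L$ with $\E_P\rho_t(U_t)\le\delta$ for all $t$. Partition $\mathcal S_t$ into Borel sets $B_{t,1},\dots,B_{t,L}$ according to the nearest of these points, and let $b\ge1$ bound their mutual distances. For $\vartheta,\vartheta'\in\mathcal Q_t$ we then have
\begin{equation}\label{eq:Wfinite}
\W(\vartheta,\vartheta')\le\int\rho_t\,d\vartheta+\int\rho_t\,d\vartheta'+b\sum_l|\vartheta(B_{t,l})-\vartheta'(B_{t,l})|.
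\end{equation}
The function $c_{t,l}=Q_t(B_{t,l})=P(U_t\in B_{t,l}\mid\F_t)$ is $\F_t$-measurable. Hence there are $k_0$ and bounded Lipschitz functions $g_{t,l}$ of $\omega_{1-k_0:t}$ with $\E_P|c_{t,l}-g_{t,l}|\le\delta/(bL)$. Choose $R$ such that $O=\{\omega_{1:T}\notin[-R,R]^{dT}\}$ has probability at most $\delta/(bL)$. Choose $\Delta_0\le\min(1,\delta/\sqrt d)$ such that each $g_{t,l}$ oscillates by at most $\delta/(bL)$ on cubes of side $\Delta_0$. Define
\begin{align*}
\xi_{t,l}&=b\,\big(\one_{\{U_t\in B_{t,l}\}}-c_{t,l}\big)\one_{\{\omega_{1:t}\in[-R,R]^{dt}\}},\\
f_t&=\rho_t(U_t)+\int\rho_t\,dQ_t+2b\sum_l|c_{t,l}-g_{t,l}|+bL\one_O,\qquad f=2\sum_{t<T}f_t.
\end{align*}
Then (1) holds. Also $\int f_t\,dP\le5\delta$, so $\int f\,dP\le\varepsilon$.

\emph{Step 3: conclusion.} Fix $t,l$ and drop them from the notation. The strings $\omega^j_{1-k_0:t}$ with $j\in J=J_t(i)$ lie in one cube of side $\Delta$. Therefore
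\[
b\Big|\avg_{j\in J}\one_{\{U^j\in B\}}-c^i\Big|\le\Big|\avg_{j\in J}\xi^j\Big|+b\avg_{j\in J}\big(\one_O(\omega^j)+|c^j-g^j|\big)+b|c^i-g^i|+\frac\delta L .
\]
Sum over $l$, average over $i$ and use \eqref{eq:Wfinite}. This gives
\[
r_t\le\delta+\avg_if_t^i+\sum_l\sum_y\Big|\avg_i\xi^i_{t,l}\one_{\{y^i_{1:t}=y\}}\Big|.
\]
In the same way \eqref{eq:Wfinite} gives $\W(Q_0^i,Q_0(\omega))\le\delta+f_0^i+f_0(\omega)$. Inserting both bounds in \eqref{eq:recursion} proves (2), because $(2T+1)\delta\le\varepsilon$.
\end{proof}

For each $(t,l)$, the values $y$ that can contribute in (2) belong to a fixed set of size at most
\begin{equation}\label{eq:M}
M(\Delta)=(4R/\Delta)^{d(T-1)}.
\end{equation}
Given $\mu\in\mathcal P_1((\R^d)^T)$, we can apply the proposition to the law $P$ under which $\omega_s=0$ for $s\le0$ and $\omega_{1:T}\sim\mu$. Then $\kappa=\mu$, and we regard $f$ and $\xi_{t,l}$ as functions on $(\R^d)^T$. Choosing $\omega$ with $f(\omega)\le\varepsilon$, we get for $\Delta_N\le\Delta_0$ and arbitrary observations
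\begin{equation}\label{eq:nopast}
\AW(\mu,\widehat\mu^N)\le2\varepsilon+\int f\,d\mu^N+\sum_{t,l}\sum_y\Big|\int\xi_{t,l}\one_{\{\varphi^N(x_{1:t})=y\}}\,d\mu^N\Big|.
\end{equation}

\section{Proofs for Section \ref{sec:main_ergodic}}\label{sec:ergodic}

\begin{lemma}\label{lem:martingale}
Let $(\xi_n)$ be a finite martingale difference sequence with $|\xi_n|\le b$. Let $\chi_n\in\{0,1\}$ and $Y_n$ be predictable, and suppose that $\xi_n=0$ unless $Y_n$ lies in a fixed set of at most $M$ points. For $\theta,x>0$, with probability at least $1-e^{-x}$,
\[
\sum_y\Big|\sum_n\chi_n\xi_n\one_{\{Y_n=y\}}\Big|\le\theta\sum_n\chi_n+\frac{b^2(M+x)}\theta .
\]
\end{lemma}

\begin{proof}
The left side is the maximum of $S_\tau=\sum_n\tau(Y_n)\chi_n\xi_n$ over at most $2^M$ sign patterns $\tau$. By Hoeffding's lemma, $\exp(uS_\tau-\frac12u^2b^2\sum_n\chi_n)$ has mean at most one. Take $u=\theta/b^2$, and use Markov's inequality and a union bound.
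\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
Let $\omega^n=(X_{n+s})_{s\le T}$ and $P=\Law(\omega^0)$, so that $\kappa(\omega^n)=\kappa_n$. Fix $\varepsilon>0$ and apply Proposition \ref{prop:reduction}. Take $N$ so large that $k=k_N\ge k_0$ and $\Delta=\Delta_N\le\Delta_0$.

Call a context \emph{tame} if all its entries lie in $[-k^2,k^2]^d$. There are $K\le(3k^2/\Delta)^{dk}=N^{o(1)}$ tame contexts. We also have $M(\Delta)=N^{o(1)}$ and $k=o(N)$. Moreover,
\[
\one_{\{C_n\text{ not tame}\}}\le\frac2{k^2}\sum_{m=n-k+1}^n\|X_m\|.
\]
So $\P(C_N\text{ not tame})\to0$. By Birkhoff's theorem, the proportion of $n\in[k,N-T]$ for which $C_n$ is not tame tends to zero almost surely.

For fixed $(t,l)$, the variable $\xi_{t,l}(\omega^m)$ is a function of $(X_i)_{i\le m+t+1}$ with conditional mean zero given $(X_i)_{i\le m+t}$. For each $(t,l)$ and each tame context $c$, apply Lemma \ref{lem:martingale} on $m\in[k,N-T]$ with
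\[
\chi_m=\one_{\{C_m=c\}},\quad Y_m=\varphi^N(X_{m+1:m+t}),\quad\theta=\varepsilon/(TL),\quad x=\log(TLKN^2).
\]
Outside an event of probability at most $N^{-2}$ we obtain, for all $n\in[k,N]$ with $I_n\ne\emptyset$,
\begin{equation}\label{eq:master}
\AW(\widehat\kappa^N_n,\kappa_n)\le2\varepsilon+f(\omega^n)+\avg_{m\in I_n}f(\omega^m)+
\begin{cases}\Gamma/|I_n|,&C_n\text{ tame},\\ TLb,&\text{otherwise},\end{cases}
\end{equation}
where $\Gamma=(TLb)^2(M(\Delta)+x)/\varepsilon=N^{o(1)}$.

\emph{(1)} The sets $I_n$ with $n\in[k,N-T]$ partition $[k,N-T]$. The sum of $1/|I_n|$ over those $n$ with a tame context is thus at most $K$, and $K\Gamma=o(N)$. Average \eqref{eq:master} over $n\in[k,N-T]$. By the Borel--Cantelli lemma and Birkhoff's theorem, the upper limit of this average is almost surely at most $2\varepsilon+2\int f\,dP\le4\varepsilon$.

\emph{(2)} We first show that $I_N$ is large. Call $n\in[k,N]$ \emph{early} if $C_n$ is tame and fewer than $\sqrt N$ indices $m\in[k,n-T]$ have $C_m=C_n$. Each tame context accounts for at most $\sqrt N+T$ early indices. By stationarity, $\P(n\text{ is early})$ is nonincreasing in $n$. Hence
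\[
\P(N\text{ is early})\le\frac{K(\sqrt N+T)}{N-k+1}\to0 .
\]
So with probability tending to one, $C_N$ is tame and $|I_N|\ge\sqrt N$.

Next let $I'=\{m\in[k,N]:C_m=C_N\}$. For a context $c$ consider the stationary sequence $h_m=(f(\omega^m)-\sqrt\varepsilon)\one_{\{C_m=c\}}$, $m\in\Z$, and the event $E_c=\{\sup_{j\ge0}\sum_{m=N-j}^Nh_m>0\}$. The maximal ergodic theorem gives $\E[h_N\one_{E_c}]\ge0$, so
\[
\sqrt\varepsilon\,\P(E_c\cap\{C_N=c\})\le\E\big[f(\omega^N)\one_{\{C_N=c\}}\big].
\]
Summing over the countably many contexts yields $\P(\avg_{m\in I'}f(\omega^m)>\sqrt\varepsilon)\le\sqrt\varepsilon$. We have $I_N\subset I'$ and $|I'|\le|I_N|+T$. If $|I_N|\ge T$, the average of $f$ over $I_N$ is therefore at most twice its average over $I'$. Finally $\P(f(\omega^N)>\sqrt\varepsilon)\le\sqrt\varepsilon$ and $\Gamma/\sqrt N\to0$. Now \eqref{eq:master} with $n=N$ gives
\[
\limsup_{N\to\infty}\P\big(\AW(\widehat\kappa^N_N,\kappa_N)>3\varepsilon+3\sqrt\varepsilon\big)\le2\sqrt\varepsilon .
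\]
Both claims follow by letting $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:markov}]
We use \eqref{eq:nopast}. By Birkhoff's theorem, $\int f\,d\mu^N\to\int f\,d\mu\le\varepsilon$ almost surely, and the terms with $t=0$, which have a single $y$, tend to zero. For $t\ge1$ the Markov property gives
\[
\E[\xi_{t,l}(X^n)\mid X_i,\,i\le n+t]=\E[\xi_{t,l}(X^n)\mid X_{n+1:n+t}]=0 .
\]
Apply Lemma \ref{lem:martingale} with $\chi_n=1$, $x=2\log N$ and arbitrary $\theta$. Since $M(\Delta_N)=o(N)$, these terms also tend to zero almost surely. So $\limsup_N\AW(\mu,\widehat\mu^N)\le3\varepsilon$ almost surely, for every $\varepsilon>0$.
\end{proof}

\section{Histograms of strongly mixing sequences and proofs for Section \ref{sec:main_mixing}}\label{sec:mixing}

\subsection{A weighted covariance inequality}

\begin{lemma}\label{lem:groth}
Suppose that $\alpha(\mathcal A,\mathcal B)\le a$. Then there are an $\mathcal A$-measurable $u\ge0$ and a $\mathcal B$-measurable $v\ge0$ with $\E u\le1$, $\E v\le1$ and
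\[
|\Cov(f,g)|\le8a\,(\E[uf^2])^{1/2}(\E[vg^2])^{1/2}\qquad\text{for all }f\in L^\infty(\mathcal A),\ g\in L^\infty(\mathcal B).
\]
\end{lemma}

\begin{proof}
Grothendieck's theorem \cite[Theorem 2.3]{Pis} states that a bounded real bilinear form $\Phi$ on $C(K)\times C(K')$, with $K,K'$ compact, satisfies $|\Phi(f,g)|\le K_G\|\Phi\|\psi(f^2)^{1/2}\psi'(g^2)^{1/2}$ for some positive linear functionals $\psi,\psi'$ of norm one. Here $K_G<2$. The algebras $L^\infty(\mathcal A)$ and $L^\infty(\mathcal B)$ are of the form $C(K)$, and $\Phi=\Cov$ has norm at most $4a$ by \eqref{eq:cov}.

By the Yosida--Hewitt decomposition \cite{YH}, $\psi(f)=\E[uf]+\psi_s(f)$, where $u\ge0$, $\psi_s\ge0$, and $\psi_s(\one_{A_j})=0$ for some sets $A_j\in\mathcal A$ with $\P(A_j)\to1$. Decompose $\psi'$ in the same way, with $v$ and $B_j$. Apply the inequality to $f\one_{A_j}$ and $g\one_{B_j}$, and let $j\to\infty$.
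\end{proof}

We say that such a pair $(u,v)$ \emph{controls} $(\mathcal A,\mathcal B)$. If $\mathcal A'\subset\mathcal A$ and $\mathcal B'\subset\mathcal B$, then $(\E[u\mid\mathcal A'],\E[v\mid\mathcal B'])$ controls $(\mathcal A',\mathcal B')$.

\subsection{Unlikely events do not persist across scales}
Let $Z$ be a sequence with $\alpha_Z(1)\le a$, where $a>0$. For an interval $J$ write $\F_J=\sigma(Z_i:i\in J)$. Take an interval $I$ of length $2^h\ell$ and bisect it $h$ times. We call the resulting intervals, including $I$, \emph{nodes}. The $2^h$ nodes of length $\ell$ are the \emph{leaves}. For each node $J$ that is split into a left half $J^-$ and a right half $J^+$, fix a pair $(u_J,v_J)$ that controls $(\F_{J^-},\F_{J^+})$, and put
\[
w_{J^-}=(1+\sqrt a\,u_J)^{-1/2},\qquad w_{J^+}=(1+\sqrt a\,v_J)^{-1/2}.
\]
The \emph{cost} of a leaf $B$ is $c(B)=\sum_J\log(1/w_J)$, where the sum is over the $h$ nodes $J\ne I$ containing $B$. Suppose that an event $E_J\in\F_J$ is given for each node. A leaf is \emph{persistent} if $E_J$ occurs for all nodes $J$ containing it. Put
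\begin{equation}\label{eq:Y}
Y=\avg_{B\text{ leaf}}e^{-c(B)}\one_{\{B\text{ persistent}\}}.
\end{equation}

\begin{lemma}\label{lem:tree}
Suppose that $\P(E_J)\le\delta$ for all nodes, and let $\rho=\delta+8\sqrt a$. Then
\[
\E Y^2\le\Big(\frac{1+\rho}2\Big)^h\max_{B\text{ leaf}}\P(E_B),\qquad
\E Y^p\le\big(2(3/4)^p+2^{p/2}\rho\big)^h\quad\text{for all }p\ge2 .
\]
\end{lemma}

\begin{proof}
Set $Y_B=\one_{E_B}$ on leaves. On the other nodes set
\[
Y_J=\one_{E_J}\frac{f+g}2,\qquad f=w_{J^-}Y_{J^-},\quad g=w_{J^+}Y_{J^+}.
\]
Then $Y_J\in[0,1]$ is $\F_J$-measurable and vanishes outside $E_J$, and $Y_I=Y$.

Let $p\ge2$ and suppose that $\E Y_{J^\pm}^p\le s$. By the Cauchy--Schwarz inequality, $\E f^{p/2}\le\sqrt{\delta s}$. Since $u_Jw_{J^-}^p\le u_Jw_{J^-}^2\le1/\sqrt a$, we also have $\E[u_Jf^p]\le s/\sqrt a$. The same bounds hold for $g$ and $v_J$. Lemma \ref{lem:groth} gives
\[
\E(fg)^{p/2}\le\delta s+8a\cdot s/\sqrt a=\rho s .
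\]
For $p=2$ this yields $\E Y_J^2\le s(1+\rho)/2$. For general $p$, we distinguish whether or not $\min(f,g)\le\frac12\max(f,g)$ and find
\[
\Big(\frac{f+g}2\Big)^p\le(3/4)^p(f^p+g^p)+(2fg)^{p/2}.
\]
Hence $\E Y_J^p\le(2(3/4)^p+2^{p/2}\rho)s$. Iterate from the leaves to the root.
\end{proof}

\subsection{Convergence in mean}
From now on all $Z_i$ have law $\lambda$. For a finite partition $\G$ and an interval $J$ put
\[
\lambda_J=\avg_{i\in J}\delta_{Z_i},\qquad D_J=\sum_{G\in\G}|\lambda_J(G)-\lambda(G)|\le2 .
\]
Note that $D_J$ is a convex function of $\lambda_J$.

\begin{lemma}\label{lem:mean}
For $\gamma\in(0,1)$ there is a constant $C_\gamma$, and for $a>0$ there is an $n_0(a,\gamma)$, such that
\[
\E D_J\le C_\gamma\sqrt a\qquad\text{whenever }\ \alpha_Z(1)\le a,\quad|J|\ge n_0(a,\gamma),\quad|\G|\le|J|^\gamma .
\]
\end{lemma}

\begin{proof}
Let $n=|J|$, $\beta=(1-\gamma)/(1+\gamma)$ and $\delta=\beta/8$. We take $C_\gamma=128/\beta$. As $D_J\le2$, we may assume that $8\sqrt a\le\beta/8$, so that $\rho=\delta+8\sqrt a\le\beta/4$. Cells with $\lambda(G)=0$ are almost surely empty, and we ignore them. Put $h=\lfloor\frac{1+\gamma}2\log_2n\rfloor$. Then $|\G|\le2\cdot2^{(1-\beta)h}$.

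\emph{Step 1: few observations lie in overfull cells.} Let $I\subset J$ be an interval of length $2^h$, and bisect it down to single indices. For each cell $G$, attach to the node $J'$ the event
\[
E^G_{J'}=\{\lambda_{J'}(G)>\lambda(G)/\delta\}.
\]
It has probability at most $\delta$, by Markov's inequality. For a leaf $\{i\}$ it is contained in $\{Z_i\in G\}$. Let $Y^G$ be the corresponding variable \eqref{eq:Y}, with the same weights for all $G$. By Lemma \ref{lem:tree} and the Cauchy--Schwarz inequality,
\[
\sum_G\E Y^G\le\Big(\frac{1+\rho}2\Big)^{h/2}\sum_G\sqrt{\lambda(G)}\le\sqrt2\,e^{\beta h/8}\,2^{-\beta h/2}.
\]
Let $\Pi$ be the proportion of $i\in I$ that are persistent for the cell containing $Z_i$. Since $\log(1+x)\le x$, each cost has mean at most $h\sqrt a/2$. Treating the indices of cost above $\beta h/8$ by Markov's inequality, we get
\[
\E\Pi\le\frac{4\sqrt a}\beta+e^{\beta h/8}\sum_G\E Y^G\le\frac{5\sqrt a}\beta
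\]
for large $n$, because $\frac14<\frac12\log2$.

An index with $Z_i\in G$ that is not persistent lies in a maximal node $J'$ on which $E^G_{J'}$ fails. These maximal nodes are disjoint, and each contains at most $|J'|\lambda(G)/\delta$ observations in $G$. So there are at most $|I|\lambda(G)/\delta$ such indices. It follows that
\begin{equation}\label{eq:UI}
\E\sum_G\big(\lambda_I(G)-\lambda(G)/\delta\big)^+\le\E\Pi\le5\sqrt a/\beta .
\end{equation}

\emph{Step 2: averaging.} Cut $J$ into $m=\lfloor n/2^h\rfloor$ intervals $I_1,\dots,I_m$ of length $2^h$ and a shorter remainder. Note that $m\to\infty$ with $n$. Put
\[
\zeta(G)=\avg_{j\le m}\min\big(\lambda_{I_j}(G)/\lambda(G),\,1/\delta\big).
\]
By \eqref{eq:cov}, $\Var\zeta(G)\le(1/m+4a)/\delta^2$. The untruncated ratios have mean one. By \eqref{eq:UI}, truncation changes the ratios, and also their means, by at most $5\sqrt a/\beta$ in $L^1(\P\otimes\lambda)$. The remainder contributes at most $2/m$ to $D_J$. Altogether
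\[
\E D_J\le\frac{10\sqrt a}\beta+\frac8\beta\sqrt{1/m+4a}+\frac2m\le C_\gamma\sqrt a
\]
for large $n$. All conditions on $n$ depend only on $a$ and $\gamma$.
\end{proof}

\subsection{Almost sure convergence}
Without a mixing rate, we have no summable bound on the deviations of $D_N$. The weights provide a substitute. The weighted variable $Y$ has summable tails, and the costs are controlled by Birkhoff's theorem for one fixed function.

\begin{lemma}\label{lem:as}
For $\gamma\in(0,1)$ and $\varepsilon>0$ there is an $a>0$ with the following property. If $Z$ is stationary and ergodic, $\alpha_Z(1)\le a$, and $|\G_N|\le N^\gamma$ for large $N$, then $\limsup_ND_N\le2\varepsilon$ almost surely.
\end{lemma}

\begin{proof}
Put $\beta=(1-\gamma)/3$, $\gamma'=\gamma/(\gamma+\beta)$ and $\delta=C_{\gamma'}\sqrt a/\varepsilon$. Choose $p\ge2$ with $3(6/7)^p\le2^{-3/\beta}$. Then choose $a$ so small that
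\[
2^{p/2}(\delta+8\sqrt a)\le(3/4)^p\qquad\text{and}\qquad40a^{1/4}\le\varepsilon .
\]

\emph{Step 1: stationary weights.} Let $(u,v)$ control $(\sigma(Z_i:i\le0),\sigma(Z_i:i\ge1))$. Put $u_n=\E[u\mid Z_{1-n:0}]$, $v_n=\E[v\mid Z_{1:n}]$ and
\[
H_0=\tfrac12a^{1/4}\Big(\sup_n\sqrt{u_n}+\sup_n\sqrt{v_n}\Big).
\]
Doob's inequality gives $\P(\sup_n\sqrt{u_n}>x)\le x^{-2}$, and likewise for $v$. Hence $\E H_0\le2a^{1/4}$. Let $H_m$ be $H_0$ shifted by $m$. For a node $J$ with halves $[m-n+1,m]$ and $[m+1,m+n]$, we take $(u_J,v_J)$ to be $(u_n,v_n)$ shifted by $m$. Since $\log(1+x)\le\sqrt x$,
\begin{equation}\label{eq:H}
\log(1/w_{J^\pm})\le H_m .
\end{equation}

\emph{Step 2: the trees.} Let $\ell=\lceil N^{\gamma+\beta}\rceil$, $h=\lfloor\beta\log_2N\rfloor$ and $L=2^h\ell=o(N)$. For $0\le r\le N-L$ bisect $I_r=[r+1,r+L]$ $h$ times. Attach to each node the event $E_J=\{D_J>\varepsilon\}$, computed for the partition $\G_N$. As $|\G_N|\le\ell^{\gamma'}$, Lemma \ref{lem:mean} gives $\P(E_J)\le\delta$ for all nodes once $N$ is large. Let $Y_r$ be the variable \eqref{eq:Y} for the root $I_r$. By Lemma \ref{lem:tree},
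\[
\P\big(Y_r>(7/8)^h\big)\le(8/7)^{ph}\big(3(3/4)^p\big)^h\le2^{-3h/\beta}\le2^{3/\beta}N^{-3}.
\]
By the Borel--Cantelli lemma, almost surely $\max_rY_r\le(7/8)^h$ for all large $N$.

\emph{Step 3: conclusion.} The interval $I_r$ is the disjoint union of its persistent leaves and of the maximal nodes $J$ with $D_J\le\varepsilon$. Let $\bar c_r$ be the average cost of its leaves. The proportion of leaves with cost above $h/10$ is at most $10\bar c_r/h$. By convexity,
\[
D_{I_r}\le\varepsilon+2e^{h/10}Y_r+20\,\bar c_r/h .
\]
The middle term tends to zero uniformly in $r$, almost surely, because $\frac78e^{1/10}<1$. By \eqref{eq:H}, $\bar c_r/h$ is at most a convex combination of $H_{r+1},\dots,H_{r+L}$ whose coefficients do not depend on $r$. Therefore
\[
\avg_r\frac{\bar c_r}h\le\frac1{N-L+1}\sum_{m=1}^NH_m\longrightarrow\E H_0\le2a^{1/4}\qquad\text{almost surely}.
\]
Finally, $\avg_r\lambda_{I_r}$ gives weight at least $1/N$ to each index in $[L,N-L+1]$. Thus $D_N\le\avg_rD_{I_r}+4L/N$, and $\limsup_ND_N\le\varepsilon+40a^{1/4}\le2\varepsilon$.
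\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hist}]
Choose $\gamma$ with $\limsup_N\log|\G_N|/\log N<\gamma<1$. Given $a>0$, choose $q$ with $\alpha_Z(q)\le a$, and split the indices according to their residue modulo $q$. Each of the $q$ subsequences has mixing coefficient at most $a$ at lag one. It contributes $n=N/q+O(1)$ of the first $N$ observations, and $|\G_N|\le n^\gamma$ for large $N$. By convexity, $D_N$ is at most a weighted average of the corresponding quantities for the $q$ subsamples. Lemma \ref{lem:mean} gives $\limsup_N\E D_N\le C_\gamma\sqrt a$, and $a$ is arbitrary.

If $Z$ is stationary, each subsequence is stationary and strongly mixing, hence ergodic. Given $\varepsilon$, take $a$ from Lemma \ref{lem:as}. When $N$ runs through one residue class modulo $q$, each subsample size $n$ runs through consecutive integers, so the lemma applies. Hence $\limsup_ND_N\le2\varepsilon$ almost surely.
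\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixing}, (a)$\Rightarrow$(b),(c)]
We use \eqref{eq:nopast}. Fix $\xi=\xi_{t,l}$ and $\eta>0$. Round $\xi$ towards zero to a function $\xi'$ with finitely many values and $|\xi-\xi'|\le\eta$. Let $\G_N$ be the partition generated by the level sets of $\xi'$ and by those sets $A_y=\{\varphi^N(x_{1:t})=y\}$ on which $\xi$ does not vanish identically. By \eqref{eq:M} and \eqref{eq:grid}, Theorem \ref{thm:hist} applies to $\G_N$. Since $\int_{A_y}\xi\,d\mu=0$,
\[
\sum_y\Big|\int_{A_y}\xi\,d\mu^N\Big|=\sum_y\Big|\int_{A_y}\xi\,d(\mu^N-\mu)\Big|\le2\eta+bD_N .
\]
As $\eta$ is arbitrary, the last sum in \eqref{eq:nopast} tends to zero in mean, and almost surely in the stationary case. The term $\int f\,d\mu^N$ has mean at most $\varepsilon$, and in the stationary case it converges almost surely to this mean. So the upper limits in (b) and (c) are at most $3\varepsilon$, for every $\varepsilon>0$.
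\end{proof}

\section{Counterexamples and remaining proofs}\label{sec:remaining}

\subsection{Necessity of the grid condition}
We need a sequence that repeats its values often although its past and future are nearly independent. We build it from a Poisson family of renewal sets. Power-law copying of values also appears in \cite{HS}.

\begin{lemma}\label{lem:labels}
Let $a\in(0,1/4]$, $N\in\N$, and let $F$ be a finite nonempty set of nonzero vectors. There is a stationary sequence $(W_n)$ in $F\cup\{0\}$ such that
\begin{enumerate}
\item $\P(W_n=0)=1/e$, and $\P(W_n=z)\le1/|F|$ for $z\in F$;
\item the expected number of distinct nonzero values among $W_1,\dots,W_N$ is at most $2N^{1-a}$;
\item $\alpha_W(s)\to0$ and $\alpha_W(1)\le\pi a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R\in\{1,\dots,N,\infty\}$ have tail $\tau(m)=\P(R>m)=(\min(m,N)+1)^{-a}$, $m\ge0$. A \emph{cluster} started at $n\in\Z$ is the finite set $C$ visited by a random walk from $n$ with steps distributed as $R$, before its first infinite step. Its mean size is $1/\tau(N)$. Each cluster has an independent uniform label $z\in F$. Let $\Lambda$ be $\tau(N)$ times the sum, over all starting points, of the laws of $(C,z)$. Take a Poisson process with intensity $\Lambda$. Let $W_n$ be the smallest label, in some fixed order, of a cluster containing $n$, and let $W_n=0$ if there is none. Since $\Lambda(n\in C)=1$, (1) holds.

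By the renewal property, for $i\ge0$ and $j\ge1$,
\begin{align*}
\Lambda\big(\max(C\cap(-\infty,0])=-i\big)&=\tau(i),\\
\Lambda\big(\min(C\cap[1,\infty))=j\big)&=\tau(N)+\sum_{i\ge0}\P(R=i+j)=\tau(j-1),
\end{align*}
and the intersection of these two events has measure $\P(R=i+j)$. The clusters meeting $[1,N]$ thus have measure $\sum_{j\le N}j^{-a}\le2N^{1-a}$, which gives (2).

Let $m_s$ be the measure of the clusters that meet both $(-\infty,0]$ and $[s,\infty)$. Outside an event of probability at most $m_s$, the sequence $(W_n)_{n\ge s}$ equals a function of the clusters that avoid $(-\infty,0]$. These are independent of $(W_n)_{n\le0}$, so $\alpha_W(s)\le m_s$. The clusters counted by $m_s$ meet $[1,N]$, and every cluster is finite. Hence $m_s\to0$.

It remains to bound $\alpha_W(1)$. Let $\mathcal H_-\subset L^2(\Lambda)$ consist of the functions of $(C\cap(-\infty,0],z)$ that vanish when $C\cap(-\infty,0]$ is empty. Define $\mathcal H_+$ in the same way with $[1,\infty)$. For $f\in\mathcal H_-$ and $g\in\mathcal H_+$, let $f_i(z)$ and $g_j(z)$ be their conditional means given the label $z$ and the first, respectively second, event displayed above. The renewal property gives
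\[
\langle f,g\rangle=\avg_{z\in F}\sum_{i\ge0,\,j\ge1}\P(R=i+j)f_i(z)g_j(z).
\]
Moreover,
\[
\P(R=i+j)\le\frac a{(i+j)^{1+a}}\le\frac{a\sqrt{\tau(i)\tau(j-1)}}{i+j}.
\]
By Hilbert's inequality, the matrix $(1/(i+j))_{i\ge0,j\ge1}$ has norm $\pi$ on $\ell^2$. Together with Jensen's inequality this gives $|\langle f,g\rangle|\le\pi a\|f\|\|g\|$. So the product of the orthogonal projections onto $\mathcal H_-^{\otimes n}$ and $\mathcal H_+^{\otimes n}$ has norm at most $(\pi a)^n\le\pi a$.

Bounded functionals $\Phi,\Psi$ of the Poisson process satisfy the Fock space identity \cite[Theorem 1.1]{LP}
\[
\Cov(\Phi,\Psi)=\sum_{n\ge1}\frac1{n!}\langle\Phi_n,\Psi_n\rangle_{L^2(\Lambda^{\otimes n})},\qquad\Phi_n(x_1,\dots,x_n)=\E[\nabla_{x_1}\cdots\nabla_{x_n}\Phi],
\]
where $\nabla_x\Phi$ is the change in $\Phi$ when the point $x$ is added. If $\Phi$ is a function of $(W_i)_{i\le0}$, then $\Phi_n\in\mathcal H_-^{\otimes n}$. If $\Psi$ is a function of $(W_i)_{i\ge1}$, then $\Psi_n\in\mathcal H_+^{\otimes n}$. Hence $|\Cov(\Phi,\Psi)|\le\pi a\sqrt{\Var\Phi\,\Var\Psi}$, which proves (3).
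\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixing}, (b)$\Rightarrow$(a) and (c)$\Rightarrow$(a)]
Suppose that \eqref{eq:grid} fails, and put $d'=d(T-1)$. We construct a bounded stationary strongly mixing sequence with $\limsup_N\E\,\AW(\mu,\widehat\mu^N)>0$. It violates (b), and by bounded convergence also (c).

Let $a_k=4^{-k}$, $\eta_1=1/2$ and $N_0=1$. Given $F_1,\dots,F_{k-1}$ and $\eta_k$, put $B_k=\prod_{j<k}(|F_j|+1)$. Choose $N_k>N_{k-1}$ such that $\Delta_{N_k}\le\eta_k$ and
\[
F_k=(\Delta_{N_k}\Z)^{d'}\cap(0,\eta_k]^{d'}\qquad\text{satisfies}\qquad B_k^2N_k^{1-a_k}/|F_k|\le1/k .
\]
This is possible because $\Delta_N^{-d'}\ge N^{1-a_k/2}$ for infinitely many $N$. Put $\eta_{k+1}=\Delta_{N_k}/2$. Then $\eta_{k+1}\le\eta_k/2$ and $\sum_{j>k}\eta_j\le\Delta_{N_k}$.

For each $k$ take two copies $W^{k,+}$ and $W^{k,-}$ of the sequence in Lemma \ref{lem:labels}, with parameters $(a_k,N_k,F_k)$. Take also i.i.d.\ uniform signs $S_n$, and let all these sequences be independent. Define
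\[
X^n_{1:T-1}=\sum_{k\ge1}W^{k,S_n}_n\in[0,1]^{d'},\qquad X^n_T=S_ne_1 .
\]
This sequence is stationary. Its mixing coefficient is at most $2\sum_k\alpha_{W^{k,+}}(s)$, which tends to zero by Lemma \ref{lem:labels}(3) and dominated convergence. Since $X^n_{1:T-1}$ is independent of $S_n$, we have $\Vs(\mu)=0$.

Fix $k$ and let $N=N_k$, $\Delta=\Delta_{N_k}$. Call $n\le N$ \emph{pure} if $S_m=1$ for all $m\le N$ with $\varphi^N(X^m_{1:T-1})=\varphi^N(X^n_{1:T-1})$. Suppose that $S_n=1$ and $n$ is not pure. The levels above $k$ add a vector in $[0,\Delta]^{d'}$, and the levels below $k$ add one of at most $B_k$ vectors. So $W^{k,+}_n$ lies at sup-distance less than $2\Delta$ from $W^{k,-}_m+z$, for some $m\le N$ and some $z$ in a deterministic set of at most $B_k^2$ points. Each such neighbourhood contains at most $4^{d'}$ points of $F_k$. Conditioning on $W^{k,-}$ and using Lemma \ref{lem:labels}(1),(2), we obtain
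\[
\P(n\text{ is not pure}\mid S_n=1)\le\frac1e+\frac{4^{d'}B_k^2(2N^{1-a_k}+1)}{|F_k|}\le\frac1e+\frac{3\cdot4^{d'}}k .
\]
Now $\Vs(\widehat\mu^N)$ is at least $1-\Delta$ times the proportion of pure indices. By \eqref{eq:lip},
\[
\liminf_{k\to\infty}\E\,\AW(\mu,\widehat\mu^{N_k})\ge\tfrac12(1-1/e)>0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:impossible}}
We hide a future sign in the remote digits of the present observation, encrypted with keys that change very rarely.

Let $S_n$ and $b_{n,j}$, $n\in\Z$, $j\ge1$, be independent uniform signs. All series below have the form
\[
X_n=\Big(S_n+\sum_{j\ge1}10^{-j-1}\,b'_{n,j}\Big)e_1
\]
with digits $b'_{n,j}\in\{\pm1\}$. Thus $X_n$ determines $S_n$ and all its digits, and $|X_n\cdot e_1-S_n|\le1/90$.

Split the digit positions into consecutive blocks of lengths $m_1+1,m_2+1,\dots$. Let $A^k_n\in\{\pm1\}^{m_k}$ consist of the $b_{n,j}$ in the first $m_k$ positions of block $k$. A \emph{key} of level $k$ is a function $\theta:\{\pm1\}^{m_k}\to\{\pm1\}$. Let $(\theta^k_n)_{n\in\Z}$ be the stationary sequence of keys which at each time is replaced, with probability $p_k>0$, by a fresh uniform key. These sequences are independent of each other and of all signs. To \emph{activate} level $k$ means to set the last digit of block $k$ equal to
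\[
\theta^k_n(A^k_n)\,S_{n+T-1}.
\]
All digits not set in this way are $b'_{n,j}=b_{n,j}$. Let $X^{(k)}$ be the series with levels $1,\dots,k$ active, and $X^{(\infty)}$ the series with all levels active. Let $X^{(k),\theta}$ be $X^{(k)}$ with $(\theta^k_n)$ replaced by a fixed key $\theta$. All of these are bounded causal Bernoulli shifts: the innovation at time $n$ consists of $S_{n+T-1}$, the signs $b_{n,j}$, the replacement indicators and the fresh keys. We record three facts.

\smallskip
(i) \emph{For $X^{(k),\theta}$ we have $\Vs(\mu)\ge0.49$.} Here $S_T$ is a function of $X_1$, so $\Vs(\mu)\ge\E[(X_T\cdot e_1)\one_{\{S_T=1\}}]\ge\frac12\cdot\frac{89}{90}$.

\smallskip
(ii) \emph{For $X^{(\infty)}$ we have $\Vs(\mu)\le1/90$.} Change the sign of all keys and of all $S_m$ with $m\ge T$. This preserves the joint law, fixes $X_{1:T-1}$ and reverses $S_T$. Hence $\E[S_T\mid X_{1:T-1}]=0$.

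\smallskip
(iii) \emph{The laws of $X^{(k)}_{1:N}$ and $X^{(k-1)}_{1:N}$ differ by at most $N^22^{-m_k}$ in total variation.} With probability at least $1-N^22^{-m_k}$, the strings $A^k_1,\dots,A^k_N$ are distinct. On this event, condition on everything except the fresh keys of level $k$ and the signs $b_{n,j}$ that level $k$ overwrites. The values $\theta^k_n(A^k_n)$, $1\le n\le N$, are then independent uniform signs. So the new digits have the same conditional law as the ones they replace.

\smallskip
Suppose that the theorem fails for some $(\widehat V_N)$. Then for every bounded causal Bernoulli shift, the probability of an error of at least $1/5$ has upper limit less than $1/2$. Put $N_0=1$ and choose the parameters recursively. First take $m_k$ with $N_{k-1}^22^{-m_k}\le2^{-k}$. The laws of the finitely many series $X^{(k),\theta}$ are now determined. By (i) there is an $N_k>N_{k-1}$ with
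\[
\P\big(\widehat V_{N_k}(X^{(k),\theta}_{1:N_k})>1/4\big)\ge1/2\qquad\text{for every key }\theta .
\]
Then put $p_k=2^{-k}/N_k$. The key of level $k$ is constant on $[1,N_k]$ with probability at least $1-2^{-k}$, so
\[
\P\big(\widehat V_{N_k}(X^{(k)}_{1:N_k})>1/4\big)\ge1/2-2^{-k}.
\]
By (iii), for $j>k$ the laws of $X^{(j)}_{1:N_k}$ and $X^{(j-1)}_{1:N_k}$ differ by at most $2^{-j}$. These laws therefore converge in total variation. Their limit is the law of $X^{(\infty)}_{1:N_k}$, because $X^{(j)}\to X^{(\infty)}$ uniformly. Hence
\[
\P\big(\widehat V_{N_k}(X^{(\infty)}_{1:N_k})>1/4\big)\ge1/2-2^{1-k}\qquad\text{for all }k .
\]
By (ii), the error for $X^{(\infty)}$ exceeds $1/5$ on this event. This contradicts our assumption. \qed

\end{document}
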